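\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[A short proof of partial regularity for 4D NSE]
{A short proof of partial regularity for the four-dimensional
Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the singular set of a suitable weak solution
of the incompressible Navier--Stokes equations in four space dimensions
has zero two-dimensional Hausdorff measure, a theorem due to Dong and Gu
and to Wang and Wu. H\"older continuity is obtained directly from one
decay estimate for the mean oscillation.
\end{abstract}

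\subjclass{35Q30, 76D03, 76D05}
\keywords{Navier--Stokes equations, partial regularity, Caccioppoli
inequality, Hausdorff measure}

\maketitle

\section{Introduction}

Let $\Omega\subset\bR^4$ be open and let $Q_T=\Omega\times(0,T)$. This
paper concerns the interior regularity of solutions of
\begin{equation}\label{ns}
u_t+u\cdot\nabla u-\Delta u+\nabla p=f,\qquad \nabla\cdot u=0
\qquad\text{in }Q_T.
\end{equation}

A distributional solution $(u,p)$ is called a \emph{suitable weak
solution} if
\[
u\in L_\infty(0,T;L_2(\Omega))\cap L_2(0,T;W^1_2(\Omega)),\qquad
p\in L_{3/2}(Q_T),
\]
and if, for each nonnegative $\psi\in C_0^\infty(Q_T)$ and a.e.\ $t$,
\begin{multline}\label{energy}
\int_\Omega|u|^2\psi(x,t)\,dx+2\int_{Q_t}|\nabla u|^2\psi\,dz\\
\le\int_{Q_t}\Big\{|u|^2(\psi_t+\Delta\psi+u\cdot\nabla\psi)
+2p\,u\cdot\nabla\psi+2f\cdot u\,\psi\Big\}\,dz.
\end{multline}
This is the usual local energy inequality of
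\cite{CKN}.\footnote{In the preprint of \cite{DG} it is printed with an
essential supremum in the first term, which only strengthens the
hypothesis, and without the factor $2$ in the last term. The latter is a
misprint, as the identity satisfied by smooth solutions shows.}

In three dimensions, partial regularity theory began with Scheffer
\cite{Sch77}. Caffarelli, Kohn, and Nirenberg \cite{CKN} proved, by an
induction over scales, that the singular set has zero one-dimensional
parabolic Hausdorff measure. Lin \cite{Lin} and Ladyzhenskaya and Seregin
\cite{LS} replaced the induction by a decay estimate for the mean
oscillation, which they obtained by compactness. Other approaches are due
to Vasseur \cite{Vas}, Kukavica \cite{Kuk}, and L.~Wang \cite{LW}. See
also Albritton, Barker, and Prange \cite{ABP} for a short proof of an
$L_4$ criterion for first-time singularities.

In four dimensions the energy controls the $L_3$ norm of $u$ with nothing
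to spare, and the compactness in $L_3$ used in \cite{Lin,LS} is lost.
After work of Scheffer \cite{Sch78} and of Dong and Du \cite{DD}, the
analogue of the theorem of \cite{CKN} was proved by Dong and Gu \cite{DG}
and, independently, by Y.~Wang and G.~Wu \cite{WW}. The proof in
\cite{DG} first finds a weak decay rate, using the backward heat kernel
and a mixed norm of the pressure. It then improves the rate by a
bootstrap, and finishes with the $L_p$ theory of a parabolic boundary
value problem. The proof in \cite{WW} uses De Giorgi's method. Later
B.~Wu \cite{Wu} carried out the induction of \cite{CKN} in four
dimensions, for a class of solutions with defect measures which he also
constructed.

We give a simpler proof of the three theorems of \cite{DG}. Throughout,
we fix
\[
3<q<\infty,\qquad 0<\alpha<\min\{2/3,\ 2-6/q\}.
\]
We call $z_0\in Q_T$ \emph{regular} if, in a full neighborhood of $z_0$,
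the velocity agrees a.e.\ with a function that is $\alpha$-H\"older
continuous for the parabolic distance $\max\{|x-y|,|t-s|^{1/2}\}$. All
other points are \emph{singular}. Cylinders and mean values are defined
in Section~\ref{s2}.

\begin{theorem}\label{th1}
There is $\epsilon_0=\epsilon_0(q,\alpha)>0$ such that the following
holds. Let $(u,p)$ be a suitable weak solution of \eqref{ns} with
$f\in L_{q,\mathrm{loc}}(Q_T)$. If $z_0\in Q_T$ and
\[
\limsup_{r\searrow0}\frac1{r^2}\int_{Q(z_0,r)}|\nabla u|^2\,dz
\le\epsilon_0,
\]
then $z_0$ is regular.
\end{theorem}

\begin{theorem}\label{th2}
There is $\epsilon_1=\epsilon_1(q,\alpha)>0$ such that the following
holds. Let $(u,p)$ be a suitable weak solution of \eqref{ns} with
$f\in L_{q,\mathrm{loc}}(Q_T)$. If $z_0\in Q_T$,
$Q(z_0,\rho_0)\subset Q_T$, and
\[
\frac1{\rho_0^3}\int_{Q(z_0,\rho_0)}
\big(|u|^3+|p-[p]_{x_0,\rho_0}|^{3/2}\big)\,dz
+\rho_0^{6-12/q}\|f\|_{L_q(Q(z_0,\rho_0))}^2\le\epsilon_1,
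\]
then $z_0$ is regular.
\end{theorem}

\begin{theorem}\label{th3}
Let $(u,p)$ be a suitable weak solution of \eqref{ns} with
$f\in L_{q,\mathrm{loc}}(Q_T)$. Then its singular set has zero
two-dimensional Hausdorff measure, for both the parabolic and the
Euclidean distance.
\end{theorem}

The case $q=6$ gives Theorems 1.1--1.3 of \cite{DG}, with any H\"older
exponent below $2/3$. In the notation of that paper, Theorem~\ref{th2}
then assumes that $C+D+G$ is small; the mixed norm $F$ is not needed. As
in \cite{DG}, the force need not be divergence free, and the existence of
suitable weak solutions is not addressed.

The proof rests on one observation. If $c$ is a constant and the cut-off
$\phi$ is a square, every term on the right of the energy inequality for
$u-c$ contains the factor $\phi|u-c|$. The left side controls this factor
in $L_3$, so it can be divided out. What remains bounds $u-c$ in $L_3$ by
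$L_{3/2}$ norms only (Lemma~\ref{cacc}). It is therefore enough to prove
that the oscillation decays in $L_{3/2}$, and there the nonlinear term is
a harmless source for the heat equation (Lemma~\ref{lin}). Together these
give a decay rate that is already sufficient for H\"older continuity. No
bootstrap, singular test function, level-set truncation, summation of the
pressure over scales, or compactness argument is needed.

Several ingredients are borrowed. The oscillation that we iterate is
essentially that of \cite{Lin,LS}. The pressure decomposition and the
covering argument go back to \cite{CKN}, and Proposition~\ref{small} is a
streamlined form of a reduction found in \cite{Lin,LS,DD,DG}. Absorbing
the solution times a power of the cut-off is a classical device; for
related Caccioppoli inequalities in three dimensions see \cite{GP,WWZ}.
Removing the harmonic pressure by adding a harmonic gradient to the
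velocity is the idea behind Wolf's local pressure \cite{Wolf}, of which
we need only an elementary version. Our contribution is to combine these
into a direct decay estimate that survives in the critical dimension.

Section~\ref{s2} introduces the scale invariant quantities and the
pressure decomposition. Section~\ref{s3} contains the proof, in three
steps: the Caccioppoli inequality and the reduction to one scale, the
decay estimate, and its iteration.

\section{Notation and Settings}\label{s2}

For $z_0=(x_0,t_0)$, let $B(x_0,r)$ be the open ball in $\bR^4$ and let
$Q(z_0,r)=B(x_0,r)\times(t_0-r^2,t_0)$. We write $B(r)$ and $Q(r)$ when
the center is the origin. The mean of $g(\cdot,t)$ over $B(x_0,r)$ is
$[g]_{x_0,r}(t)$, and the mean of $g$ over $Q(z_0,r)$ is $(g)_{z_0,r}$.
The center is omitted when it is clear. By Jensen's inequality, in
$L_s(Q(z_0,r))$ with $s\ge1$,
\begin{equation}\label{mean}
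\|g-(g)_r\|\le2\|g-c\|,\qquad \|g-[g]_r\|\le2\|g-b\|
\end{equation}
for any constant $c$ and any function $b=b(t)$. Repeated indices are
summed. The letter $N$ denotes constants that depend at most on $q$.

Unless stated otherwise, the closure of $Q(z_0,r)$ is assumed to lie in
$Q_T$. With all norms taken over $Q(z_0,r)$, we set
\begin{align*}
U(r)&=r^{-1}\|u\|_{L_3},& P(r)&=r^{-2}\|p-[p]_r\|_{L_{3/2}},\\
V(r)&=r^{-1}\|u-(u)_r\|_{L_3},& L(r)&=r^{-3}\|u-(u)_r\|_{L_{3/2}},\\
W(r)&=r^{-1}\|u-[u]_r\|_{L_3},& K(r)&=r^{3-6/q}\|f\|_{L_q},\\
A(r)&=r^{-2}\|u\|^2_{L_\infty^tL_2^x},& E(r)&=r^{-2}\|\nabla u\|_{L_2}^2.
\end{align*}
They are finite (see Lemma~\ref{sob}), and we write $U(r,z_0)$ and so on
to display the center. Both these quantities and the class of suitable
weak solutions are invariant under the scaling
\[
(u,p,f)(x,t)\longmapsto
(\lambda u,\lambda^2p,\lambda^3f)(\lambda x,\lambda^2t).
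\]
Hence estimates between them need only be proved for $z_0=0$ and $r=1$.

By \eqref{mean}, we have $V\le2U$ and $W^2\le4UV$, and for
$0<\theta\le1$,
\begin{equation}\label{crude}
\begin{aligned}
U(\theta r)&\le\theta^{-1}U(r),& V(\theta r)&\le2\theta^{-1}V(r),\\
P(\theta r)&\le2\theta^{-2}P(r),& K(\theta r)&\le\theta^{3-6/q}K(r).
\end{aligned}
\end{equation}
Passing from $Q(1)$ to $Q(\theta)$ multiplies the $L_3$ norm of a
constant by $\theta^2$, and that of a function of $t$ by at most
$\theta^{4/3}$. Splitting off $(u)_r$ or $[u]_r$ from $u$ therefore gives
\begin{align}
U(\theta r)&\le\theta\,U(r)+\theta^{-1}V(r),\label{UV}\\
U(\theta r)&\le\theta^{1/3}U(r)+\theta^{-1}W(r).\label{UW}
\end{align}

Finally we decompose the pressure in $Q(1)$. Let $\chi$ be the indicator
function of $Q(1)$ and let $\tilde u=u-[u]_1$. Since $\nabla\cdot u=0$,
the divergence of \eqref{ns} reads
$\Delta p=-\partial_i\partial_j(\tilde u_i\tilde u_j)+\nabla\cdot f$.
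Write
\begin{equation}\label{deco}
p-[p]_1=\tilde p+h,\qquad
\tilde p=-\partial_i\partial_j\Delta^{-1}(\chi\tilde u_i\tilde u_j)
+\nabla\cdot\Delta^{-1}(\chi f),
\end{equation}
where $\Delta^{-1}$ is the Newtonian potential in $\bR^4$. The operator
$\partial_i\partial_j\Delta^{-1}$ is bounded on $L_{3/2}(\bR^4)$ by the
Calder\'on--Zygmund theorem \cite[Chapters II--III]{Stein}, and the
kernel of $\nabla\Delta^{-1}$ is integrable on $B(2)$. Thus
\begin{equation}\label{ptilde}
\|\tilde p\|_{L_{3/2}(Q(1))}\le N(W^2+K)(1).
\end{equation}
For a.e.\ $t$, the function $h(\cdot,t)$ is harmonic in $B(1)$. Let
$m(t)=\|h(\cdot,t)\|_{L_{3/2}(B(1))}$. The interior estimates for
harmonic functions and \eqref{ptilde} give
\begin{equation}\label{harm}
\begin{gathered}
|\nabla h(x,t)|+|\nabla^2h(x,t)|\le Nm(t)\quad\text{for }x\in B(1/2),\\
\|m\|_{L_{3/2}(-1,0)}\le N(P+W^2+K)(1).
\end{gathered}
\end{equation}

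\section{The proof}\label{s3}

We begin with three standard facts. The first is where the restriction on
the dimension comes from.

\begin{lemma}\label{sob}
Suppose that $g\in L_\infty^tL_2^x(Q(r))$ and $\nabla g\in L_2(Q(r))$,
and that for a.e.\ $t$ the function $g(\cdot,t)$ has zero trace or zero
mean on $B(r)$. Then, with norms over $Q(r)$,
\[
\|g\|_{L_3}^3\le N\|g\|_{L_\infty^tL_2^x}\|\nabla g\|_{L_2}^2.
\]
In particular, $W^3(r)\le NA^{1/2}(r)E(r)$.
\end{lemma}

\begin{proof}
At a fixed time, the H\"older and Sobolev--Poincar\'e inequalities give
$\int|g|^3\,dx\le\|g\|_{L_2}\|g\|_{L_4}^2
\le N\|g\|_{L_2}\|\nabla g\|_{L_2}^2$. Integrate in $t$. For the last
assertion take $g=u-[u]_r$.
\end{proof}

The second is the interior estimate for the heat equation
\cite[Section 2.3.3]{Evans}: an integrable distributional solution of
$H_t=\Delta H$ in $Q(1/2)$ is smooth, and
\begin{equation}\label{cal}
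\sup_{Q(1/4)}\big(|\nabla H|+|H_t|\big)\le N\|H\|_{L_1(Q(1/2))}.
\end{equation}

The third is Campanato's criterion \cite[Lemma 4.3]{Lieb}. If
\begin{equation}\label{camp}
\sup_{z\in\mathcal O,\ 0<\rho\le r}\ \rho^{-6-3\alpha}
\int_{Q(z,\rho)}|u-(u)_{z,\rho}|^3<\infty
\end{equation}
for some $r>0$ and some neighborhood $\mathcal O$ of $z_0$, then $u$ has
a representative that is parabolically $\alpha$-H\"older continuous near
$z_0$.

\subsection{Step 1}
The following lemma is the only place where \eqref{energy} is used.

\begin{lemma}\label{cacc}
We have
\begin{align}
V(r/2)&\le N(L+UV+P+K)(r),\label{caccV}\\
A^{1/2}(r/2)&\le N(U+U^2+P+K)(r).\label{caccA}
\end{align}
\end{lemma}

\begin{proof}
Let $z_0=0$, $r=1$, $c\in\bR^4$, and $v=u-c$. Testing the momentum
equation with $c\psi$, and using $\nabla\cdot u=0$, we have for a.e.\ $t$
\begin{align*}
\int u\cdot c\,\psi(x,t)\,dx&=\int_{s<t}\big\{
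u\cdot c\,(\psi_t+\Delta\psi+u\cdot\nabla\psi)
+p\,c\cdot\nabla\psi+f\cdot c\,\psi\big\}\,dx\,ds,\\
\int\psi(x,t)\,dx&=\int_{s<t}(\psi_t+\Delta\psi+u\cdot\nabla\psi)\,dx\,ds.
\end{align*}
Add $-2$ times the first identity and $|c|^2$ times the second to
\eqref{energy}. Since $\nabla\cdot v=0$, we may also subtract $[p]_1$
from $p$. The result is
\begin{multline}\label{energyv}
\int|v|^2\psi(x,t)\,dx+2\int_{s<t}|\nabla v|^2\psi\,dx\,ds
\le\int_{s<t}\Big\{|v|^2(\psi_t+\Delta\psi+u\cdot\nabla\psi)\\
+2(p-[p]_1)\,v\cdot\nabla\psi+2f\cdot v\,\psi\Big\}\,dx\,ds.
\end{multline}

Fix $\eta\in C_0^\infty(B(1)\times(-1,1))$ with $\eta=1$ on $Q(1/2)$, and
put $\phi=\eta^2$ and $\psi=\phi^2$. We use \eqref{energyv} only for
$t<0$, so $\psi$ may be cut off at positive times to make it admissible.
Since $|\nabla\phi|^2=4\phi|\nabla\eta|^2$, we have
\[
\psi+|\psi_t|+|\nabla\psi|+|\Delta\psi|+|\nabla\phi|^2\le N\phi.
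\]
With norms over $Q(1)$, let
\[
M^2=\|\phi v\|_{L_\infty^tL_2^x}^2+\|\nabla(\phi v)\|_{L_2}^2<\infty,
\qquad R=|v|+|u||v|+|p-[p]_1|+|f|.
\]
Lemma~\ref{sob} gives $\|\phi v\|_{L_3}\le NM$. Moreover
$|\nabla(\phi v)|^2\le2\psi|\nabla v|^2+N\phi|v|^2$, so \eqref{energyv}
yields
\[
M^2\le N\int_{Q(1)}\phi|v|\,R\,dz\le N\|\phi v\|_{L_3}\|R\|_{L_{3/2}}
\le NM\|R\|_{L_{3/2}}.
\]
Hence $M+\|\phi v\|_{L_3}\le N\|R\|_{L_{3/2}}$. By H\"older's inequality
and \eqref{mean}, the choice $c=(u)_1$ gives \eqref{caccV} and the choice
$c=0$ gives \eqref{caccA}.
\end{proof}

\begin{lemma}\label{press}
For $0<\theta\le1/4$,
\begin{equation}\label{Pdecay}
P(\theta r)\le N\theta^{5/3}P(r)+N\theta^{-2}(W^2+K)(r).
\end{equation}
\end{lemma}

\begin{proof}
Let $z_0=0$ and $r=1$. By \eqref{harm},
$|h(x,t)-h(0,t)|\le N\theta m(t)$ in $Q(\theta)$. So \eqref{mean} and
\eqref{deco} give
\[
\theta^2P(\theta)\le2\|\tilde p\|_{L_{3/2}(Q(1))}
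+N\theta^{1+8/3}\|m\|_{L_{3/2}(-1,0)}.
\]
Now insert \eqref{ptilde} and \eqref{harm}.
\end{proof}

These two lemmas reduce Theorem~\ref{th1} to Theorem~\ref{th2}.

\begin{proposition}\label{small}
For every $\delta>0$ there is $\epsilon=\epsilon(q,\delta)\in(0,1)$ such
that
\[
\limsup_{r\searrow0}E(r)\le\epsilon\quad\Longrightarrow\quad
\liminf_{r\searrow0}\,(U+P+K)(r)<\delta.
\]
\end{proposition}

\begin{proof}
Put $Z=U^2+P$. Since $K(r)\to0$ as $r\to0$, for all small $r$ we have
$E(r/2)\le2\epsilon$ and $K(r)\le\epsilon^{2/3}\le1$. By
Lemma~\ref{sob} and \eqref{caccA},
\[
W^2(r/2)\le NA^{1/3}(r/2)E^{2/3}(r/2)\le N\epsilon^{2/3}(1+Z(r)).
\]
Let $0<\gamma\le1/8$. Apply \eqref{UW} and \eqref{Pdecay} with radius
$r/2$ and ratio $2\gamma$, and then use \eqref{crude}. This gives
\begin{align*}
Z(\gamma r)&\le N\gamma^{2/3}Z(r/2)+N\gamma^{-2}(W^2+K)(r/2)\\
&\le N_1\gamma^{2/3}Z(r)+N_1\gamma^{-2}\epsilon^{2/3}(1+Z(r)),
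\end{align*}
with $N_1=N_1(q)$. Fix $\gamma$ so that $N_1\gamma^{2/3}\le1/4$, and take
$\epsilon$ so small that $\sigma:=N_1\gamma^{-2}\epsilon^{2/3}\le1/4$.
Then $Z(\gamma r)\le Z(r)/2+\sigma$ for all small $r$, and so
$\limsup_{k\to\infty}Z(\gamma^kr)\le2\sigma$. It remains to choose
$\epsilon$ so that also $\sqrt{2\sigma}+2\sigma<\delta$.
\end{proof}

\subsection{Step 2}
We next prove that the oscillation of $u$ decays in $L_{3/2}$. This uses
only the equations.

\begin{lemma}\label{lin}
For $0<\theta\le1/4$,
\begin{equation}\label{Ldecay}
L(\theta r)\le N\theta^{5/3}(V+P)(r)+N\theta^{-3}(UV+K)(r).
\end{equation}
\end{lemma}

\begin{proof}
Let $z_0=0$, $r=1$, and $v=u-(u)_1$, and put $Y=(V+P+UV+K)(1)$. By
\eqref{ns} and \eqref{deco}, in $Q(1)$ we have
\[
v_t-\Delta v+\nabla h=\partial_jg_j+f,\qquad g_j=-u_jv-\tilde p\,e_j,
\]
where $e_j$ is the $j$th coordinate vector. Let $\Gamma$ be the heat
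kernel, extended by zero to $t\le0$, and define
\[
w=\partial_j\Gamma*(\chi g_j)+\Gamma*(\chi f),\qquad
k(x,t)=\int_{-1}^t\nabla h(x,s)\,ds,
\]
where the convolutions are in space and time. Then
$w_t-\Delta w=\partial_jg_j+f$ in $Q(1)$. Since $k$ is harmonic in $x$,
we also have $k_t-\Delta k=\nabla h$ in $Q(1/2)$. Therefore
\[
H:=v-w+k\quad\text{solves the heat equation in }Q(1/2).
\]

We estimate $w$, $k$, and $H$ in turn. Both $\Gamma$ and $\nabla\Gamma$
are integrable on $\bR^4\times(0,1)$. Young's convolution inequality,
\eqref{ptilde}, and $W^2\le4UV$ thus give
\[
\|w\|_{L_{3/2}(Q(1))}\le N(UV+K)(1).
\]
By \eqref{harm}, $\|m\|_{L_{3/2}}\le NY$. So in $Q(1/2)$, by H\"older's
inequality in time,
\[
|k|+|\nabla k|\le NY,\qquad |k(x,t)-k(x,s)|\le NY|t-s|^{1/3}.
\]
It follows that $\|H\|_{L_1(Q(1/2))}\le NY$, and \eqref{cal} gives
$|\nabla H|+|H_t|\le NY$ in $Q(1/4)$.

Consequently the oscillation of $H-k$ over $Q(\theta)$ is at most
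$N\theta^{2/3}Y$. Since $u=(u)_1+(H-k)+w$, we conclude from \eqref{mean}
that
\[
\theta^3L(\theta)\le N|Q(\theta)|^{2/3}\theta^{2/3}Y
+2\|w\|_{L_{3/2}(Q(1))}\le N\theta^{14/3}Y+N(UV+K)(1).
\]
This implies \eqref{Ldecay}.
\end{proof}

The Caccioppoli inequality, applied at the small scale, returns us from
$L_{3/2}$ to $L_3$.

\begin{proposition}\label{decay}
Let $\Phi=V+P$. For $0<\theta\le1/8$,
\begin{equation}\label{Phidecay}
\Phi(\theta r)\le N\big(\theta^{5/3}+\theta^{-3}U(r)\big)\Phi(r)
+N\theta^{-3}K(r).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{caccV} at radius $2\theta r$ and by \eqref{crude},
\[
\Phi(\theta r)\le N(L+P)(2\theta r)+N\theta^{-2}U(r)V(r)+NK(r).
\]
Estimate $L(2\theta r)$ by \eqref{Ldecay} and $P(2\theta r)$ by
\eqref{Pdecay}, and recall that $W^2\le4UV$.
\end{proof}

\subsection{Step 3}
It remains to iterate \eqref{Phidecay}.

\begin{proof}[Proof of Theorem~\ref{th2}]
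Let $\beta=\min\{5/3,\,3-6/q\}$, so that $1+\alpha<\beta<2$. For
$0<\theta\le1/8$ put $\Psi=\Phi+\theta^{-5}K$. From \eqref{Phidecay} and
the bound for $K$ in \eqref{crude},
\begin{equation}\label{Psi}
\Psi(\theta r)\le N_2\big(\theta^\beta+\theta^{-3}U(r)\big)\Psi(r),
\end{equation}
where $N_2=N_2(q)$ does not depend on $\theta$. Fix
$\theta=\theta(q,\alpha)$ so that $2N_2\theta^\beta\le\theta^{1+\alpha}$.

Suppose that, at some center $z$ and radius $r$,
\begin{equation}\label{inv}
U(r,z)<\theta^5,\qquad\Psi(r,z)<\theta^7.
\end{equation}
Then \eqref{Psi} and \eqref{UV} give
\[
\Psi(\theta r,z)\le\theta^{1+\alpha}\Psi(r,z),\qquad
U(\theta r,z)\le2\theta^6<\theta^5.
\]
So \eqref{inv} holds again at radius $\theta r$. By induction,
$V(\theta^jr,z)\le\theta^{(1+\alpha)j}$ for all $j\ge0$. Using
\eqref{crude} for the intermediate radii, we get
\begin{equation}\label{Vdecay}
V(\rho,z)\le2\theta^{-2-\alpha}(\rho/r)^{1+\alpha},\qquad0<\rho\le r.
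\end{equation}

The hypothesis of the theorem says that
$(U^3+P^{3/2}+K^2)(\rho_0,z_0)\le\epsilon_1$. Take $r=\rho_0/2$, so that
the closure of $Q(z_0,r)$ lies in $Q_T$. If $\epsilon_1$ is small enough
in terms of $\theta$, then \eqref{crude} and $V\le2U$ show that
\eqref{inv} holds at $z=z_0$. Since translation is continuous in Lebesgue
spaces, $U(r,z)$ and $\Psi(r,z)$ are continuous in $z$. Hence
\eqref{inv}, and with it \eqref{Vdecay}, holds for all $z$ in a
neighborhood of $z_0$. As
$\int_{Q(z,\rho)}|u-(u)_{z,\rho}|^3=\rho^3V^3(\rho,z)$, this is
\eqref{camp}, and $z_0$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Apply Proposition~\ref{small} with $\delta=\min\{1,\epsilon_1\}$, and let
$\epsilon_0$ be the resulting $\epsilon$. At some radius we then have
$U^3+P^{3/2}+K^2\le U+P+K<\epsilon_1$, and Theorem~\ref{th2} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
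Let $S$ be the singular set and let $\delta\in(0,1)$. Denote by
$Q^*(z,r)\supset Q(z,r)$ the open ball for the parabolic distance. By
Theorem~\ref{th1}, each $z\in S$ is the center of a ball
$Q^*(z,r)\subset Q_T$ with $r<\delta$ and
$\int_{Q^*(z,r)}|\nabla u|^2>\epsilon_0r^2$. Vitali's covering lemma
selects countably many disjoint such balls $Q^*(z_i,r_i)$ with
$S\subset\bigcup_iQ^*(z_i,5r_i)$. Let
$O_\delta=\bigcup_iQ^*(z_i,r_i)$. Then
\[
\sum_ir_i^2\le\frac1{\epsilon_0}\int_{O_\delta}|\nabla u|^2\,dz,\qquad
|O_\delta|\le N\delta^4\sum_ir_i^2
\le\frac{N\delta^4}{\epsilon_0}\|\nabla u\|_{L_2(Q_T)}^2.
\]
As $\delta\to0$, the second inequality shows that $|O_\delta|\to0$. The
first then shows that $\sum_ir_i^2\to0$, by the absolute continuity of
the integral. Both the parabolic and the Euclidean diameter of
$Q^*(z_i,5r_i)$ are at most $Nr_i$, so both Hausdorff measures of $S$
vanish.
\end{proof}

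\begin{thebibliography}{99}

\bibitem{ABP} D. Albritton, T. Barker, and C. Prange,
\emph{Epsilon regularity for the Navier--Stokes equations via weak-strong
uniqueness}, J. Math. Fluid Mech. \textbf{25} (2023), Paper No. 49.

\bibitem{CKN} L. Caffarelli, R. Kohn, and L. Nirenberg,
\emph{Partial regularity of suitable weak solutions of the Navier--Stokes
equations}, Comm. Pure Appl. Math. \textbf{35} (1982), 771--831.

\bibitem{DD} H. Dong and D. Du,
\emph{Partial regularity of solutions to the four-dimensional
Navier--Stokes equations at the first blow-up time}, Comm. Math. Phys.
\textbf{273} (2007), 785--801.

\bibitem{DG} H. Dong and X. Gu,
\emph{Partial regularity of solutions to the four-dimensional
Navier--Stokes equations}, Dyn. Partial Differ. Equ. \textbf{11} (2014),
53--69; arXiv:1302.1443.

\bibitem{Evans} L. C. Evans,
\emph{Partial Differential Equations}, 2nd ed., Amer. Math. Soc., 2010.

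\bibitem{GP} C. Guevara and N. C. Phuc,
\emph{Local energy bounds and $\epsilon$-regularity criteria for the 3D
Navier--Stokes system}, Calc. Var. Partial Differential Equations
\textbf{56} (2017), Paper No. 68.

\bibitem{Kuk} I. Kukavica,
\emph{On partial regularity for the Navier--Stokes equations}, Discrete
Contin. Dyn. Syst. \textbf{21} (2008), 717--728.

\bibitem{LS} O. A. Ladyzhenskaya and G. A. Seregin,
\emph{On partial regularity of suitable weak solutions to the
three-dimensional Navier--Stokes equations}, J. Math. Fluid Mech.
\textbf{1} (1999), 356--387.

\bibitem{Lieb} G. M. Lieberman,
\emph{Second Order Parabolic Differential Equations}, World Scientific,
1996.

\bibitem{Lin} F. Lin,
\emph{A new proof of the Caffarelli--Kohn--Nirenberg theorem}, Comm. Pure
Appl. Math. \textbf{51} (1998), 241--257.

\bibitem{Sch77} V. Scheffer,
\emph{Hausdorff measure and the Navier--Stokes equations}, Comm. Math.
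Phys. \textbf{55} (1977), 97--112.

\bibitem{Sch78} V. Scheffer,
\emph{The Navier--Stokes equations in space dimension four}, Comm. Math.
Phys. \textbf{61} (1978), 41--68.

\bibitem{Stein} E. M. Stein,
\emph{Singular Integrals and Differentiability Properties of Functions},
Princeton Univ. Press, 1970.

\bibitem{Vas} A. Vasseur,
\emph{A new proof of partial regularity of solutions to Navier--Stokes
equations}, NoDEA Nonlinear Differential Equations Appl. \textbf{14}
(2007), 753--785.

\bibitem{LW} L. Wang,
\emph{Partial regularity for Navier--Stokes equations}, J. Math. Fluid
Mech. \textbf{27} (2025), Paper No. 26; arXiv:2308.04147.

\bibitem{WW} Y. Wang and G. Wu,
\emph{A unified proof on the partial regularity for suitable weak
solutions of non-stationary and stationary Navier--Stokes equations},
J. Differential Equations \textbf{256} (2014), 1224--1249.

\bibitem{WWZ} Y. Wang, G. Wu, and D. Zhou,
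\emph{A regularity criterion at one scale without pressure for suitable
weak solutions to the Navier--Stokes equations}, arXiv:1811.09927.

\bibitem{Wolf} J. Wolf,
\emph{On the local pressure of the Navier--Stokes equations and related
systems}, arXiv:1611.01482.

\bibitem{Wu} B. Wu,
\emph{Partially regular weak solutions of the Navier--Stokes equations in
$\bR^4\times[0,\infty[$}, Arch. Ration. Mech. Anal. \textbf{239} (2021),
1771--1808; arXiv:2008.05802.

\end{thebibliography}

\end{document}
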